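\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{deflemma}[definition]{Definition-Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\MBL}{M_{BL}}
\newcommand{\MBLp}{M_{BL}^{pp}}
\newcommand{\Lp}{\Lambda^{pp}}

\begin{document}

\title{Real frames and the completeness\\ of classifying spaces of Brieskorn lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
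Hertling and Sevenheck constructed a compact classifying space for regular singular Brieskorn lattices and showed that its pure polarized part has a complete hermitian metric. We give a short, self-contained proof. The norm of a real orthonormal frame is an exhaustion function, and its logarithm is Lipschitz with an explicit constant. The same function gives the extension theorems for period maps without the theory of tame harmonic bundles.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brieskorn lattice \cite{Br} of an isolated hypersurface singularity refines the mixed Hodge structure on its vanishing cohomology. Its Fourier-Laplace transform is a vector bundle on $\C$ with a meromorphic connection, a real structure and a pairing, called a regular singular TERP-structure \cite{He2,HS1}. Lattices with fixed spectral pairs have a classifying space \cite{He1}, whose pure polarized part carries a hermitian metric \cite{HS2}. This metric need not be complete, because the spectrum can jump at finite distance.

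Hertling and Sevenheck \cite{HS3} repaired this by fixing only an interval $[\alpha_1,\alpha_\mu]$ for the spectrum. Their main theorem consists of three assertions (theorem 7.3, lemma 8.2 with the construction following it, and theorem 8.6 of loc.cit.). Families of such TERP-structures over arbitrary complex spaces are classified by a projective complex space $\MBL$. Its pure polarized part $\MBLp$ is open and has a natural hermitian metric $h$. The associated distance is strongly complete on $\MBLp$, on the closures in $\MBLp$ of the strata with fixed spectral pairs, and on a larger space $\Lp$ where no pole order is prescribed for the connection. We reprove all three assertions, with no restriction on the monodromy.

These spaces can be singular and reducible, so the homogeneity argument known from period domains does not apply directly. In \cite{HS3}, an auxiliary classifying space with its own universal sheaves and metric is attached to every point of $\Lp$. One embeds $\Lp$ into each of them and shows that they are all isometric. We know of no other proof in the literature.

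The proof given here uses a single function instead. A lattice $L$ is pure polarized exactly when it has a real orthonormal basis $v$. These bases form a \emph{closed} subset of a finite dimensional vector space, so $\nu(L)=\|v\|^2$ is a proper function. Here the norm is a fixed auxiliary one. When $L$ moves, the derivative of $v$ is given by a matrix of Laurent polynomials. Its polar part is the velocity of $L$, its positive part is the conjugate of the polar part, and its constant term is an infinitesimal rotation. The Cauchy-Schwarz inequality then gives
\[
|\log\nu(L)-\log\nu(L')|\leq 4\sqrt n\; d_h(L,L'),\qquad n=\lfloor\Re(\alpha_\mu-\alpha_1)\rfloor .
\]
Hence all closed balls are compact. The construction of $\MBL$ is also shortened, by combining one duality formula with Schanuel's lemma.

Several ingredients come from earlier work. The model of $\MBL$ in a Lagrangian Grassmannian and the definition of $h$ are those of \cite{HS3}, and orthonormal frames appear there in the proofs of lemma 8.4 and theorem 8.8. Real orthonormal frames also underlie the description of the pure polarized locus as an orbit of a real loop group in \cite[section 2.3]{Ir}, where this viewpoint is attributed to Guest; see also \cite{Da}. Deducing completeness from a proper function with bounded gradient is classical \cite{Go}. The function $\nu$ is an analogue of the trace of a Hodge metric with respect to a reference metric.

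The text is arranged as follows. Section \ref{secLattices} collects the definitions. The three assertions are proved in sections \ref{secSpace}, \ref{secFrames} and \ref{secComplete}, respectively. Section \ref{secApp} is not needed for them. It contains an example and derives from $\nu$ the results of \cite{HS3} on discrete group actions and on extensions of period maps. The limit mixed twistor structures studied in the first half of \cite{HS3} are a separate subject, which we do not treat.

\medskip
\noindent\textbf{Terminology and Notations:}
We order $\C$ lexicographically, first by real and then by imaginary part. Tuples of vectors are written as rows, and $\|A\|^2=\sum|A_{ij}|^2$ for a matrix $A$. Complex spaces may be non-reduced. A hermitian metric $h$ on a complex space is a continuous family of positive definite hermitian forms on its Zariski tangent spaces. The distance $d_h$ is the infimum of the lengths of piecewise $C^1$-curves, and is infinite between different connected components. It is a general fact that $d_h$ induces the usual topology \cite[sections 1.1 and 2.3]{Ko}. A distance is \emph{strongly complete} if, for some $\varepsilon>0$, all closed balls of radius $\varepsilon$ are compact. This implies that Cauchy sequences converge.

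\section{TERP-structures and self-dual lattices}\label{secLattices}

This section translates the data of a regular singular TERP-structure into linear algebra over $\C[z,z^{-1}]$.

Fix $w\in\Z$ and a flat bundle $(H',\nabla)$ of rank $\mu\geq1$ on $\C^*$ with a flat real structure $H'_\R$. Fix also a flat, non-degenerate, $(-1)^w$-symmetric pairing $P:H'_z\times H'_{-z}\to\C$ with values in $i^w\R$ on real vectors. Let $H^\infty=\bigoplus_\lambda H^\infty_\lambda$ be the space of multivalued flat sections, decomposed into generalized eigenspaces of the monodromy. Let $N$ be the logarithm of the unipotent part of the monodromy. The elementary sections of order $\alpha\in\C$ form the space
\[
C^\alpha:=z^{\alpha-\frac{N}{2\pi i}}H^\infty_{e^{-2\pi i\alpha}} .
\]
We have $zC^\alpha=C^{\alpha+1}$, and $W:=\bigoplus_\alpha C^\alpha$ is free of rank $\mu$ over $\C[z,z^{-1}]$. For sections $a,b$ of $H'$ put
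\[
Q(a,b)(z):=z^{-w}P(a(z),b(-z)),\qquad (\tau a)(z):=z^w\,\overline{a(1/\bar z)},
\]
where the fibres at $1/\bar z$ and $z$ are identified by parallel transport along the ray.

\begin{lemma}\label{lemBasic}
For $a,b\in W$ the following holds.
\begin{enumerate}
\item $Q(za,b)=zQ(a,b)=-Q(a,zb)$ and $Q(b,a)(z)=Q(a,b)(-z)$.
\item $Q(C^\alpha,C^\beta)=0$ unless $\alpha+\beta\in\Z$, and $Q$ restricts to a perfect pairing $C^\alpha\times C^{w-\alpha}\to\C$. In particular, $Q(a,b)\in\C[z,z^{-1}]$.
\item $\tau$ is an antilinear involution of $W$ with $\tau(za)=z^{-1}\tau a$, $\tau C^\alpha=C^{w-\bar\alpha}$ and $Q(\tau a,\tau b)(z)=\overline{Q(a,b)(1/\bar z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1.\ follows from the bilinearity and symmetry of $P$. If $a\in C^\alpha$ and $b\in C^\beta$, then by flatness the single-valued function $P(a(z),b(-z))$ is killed by a power of $z\partial_z-\alpha-\beta$. So it is a constant multiple of $z^{\alpha+\beta}$, and it vanishes unless $\alpha+\beta\in\Z$. As $P$ is non-degenerate, 2.\ follows. For 3., note that $\tau$ maps $z^{\alpha-N/2\pi i}A$ to $z^{w-\bar\alpha-N/2\pi i}\bar A$ and that $P(\bar a,\bar b)=(-1)^w\overline{P(a,b)}$.
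\end{proof}

Fix $\alpha_1\leq w/2$, and put $\alpha_\mu:=w-\alpha_1$, $n:=\lfloor\Re(\alpha_\mu-\alpha_1)\rfloor$ and
\[
V:=\bigoplus_{\alpha\geq\alpha_1}C^\alpha,\qquad V':=\bigoplus_{\alpha>\alpha_\mu-1}C^\alpha .
\]
These are free $\C[z]$-modules, stable under $z^2\nabla_z$, and $z^nV\subset V'$. By lemma \ref{lemBasic} they have bases which are dual to each other under $Q$, taken from the spaces $C^\alpha$ and $C^{w-\alpha}$ with $\alpha_1\leq\alpha<\alpha_1+1$. For a complex space $X$, we write $\cV$ and $\cV'$ for the free $\cO_{\C\times X}$-modules they generate.

\begin{definition}
A family of self-dual lattices over $X$ is a locally free subsheaf $\cL\subset\cV$, equal to $\cV$ on $\C^*\times X$, on which $Q$ is holomorphic and non-degenerate. If moreover $z^2\nabla_z\cL\subset\cL$, it is a family of regular singular TERP-structures with spectrum in $[\alpha_1,\alpha_\mu]$.
\end{definition}

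Families of the second kind form the functor of \cite[definition 7.1]{HS3}.

\section{The classifying space}\label{secSpace}

We show that both kinds of families are classified by closed subspaces of a Grassmannian.

Let $\omega(a,b)$ be the coefficient of $z^{-1}$ in $Q(a,b)$. This form is antisymmetric. For $x\in X$ put $S:=\cO_{X,x}$ and $T:=\cO_{\C\times X,(0,x)}$, and denote stalks at $(0,x)$ by the same letters as the sheaves. The polar coefficients of $Q(a,b)$ are the $\omega(z^ka,b)$ with $k\geq0$. Hence the $\omega$-orthogonal of a $T$-submodule $\cK\subset\cV[z^{-1}]$ is
\begin{equation}\label{eqDual}
\cK^\perp=\{b\in\cV[z^{-1}]\mid Q(\cK,b)\subset T\}.
\end{equation}
If $\cK$ is spanned over $T$ by a basis of $\cV[z^{-1}]$, then $\cK^\perp$ is spanned by the dual basis. So $Q$ is holomorphic and non-degenerate on such a $\cK$ if and only if $\cK=\cK^\perp$. We also get $\cV^\perp=\cV'$ and $\cV'^\perp=\cV$. In particular, every family satisfies
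\[
\cV'=\cV^\perp\subset\cL^\perp=\cL\subset\cV .
\]
We therefore assume $V'\subset V$, as otherwise there is nothing to classify.

Then $W^\omega:=V/V'$ is a symplectic vector space, of dimension $2m$ say. In the Grassmannian of $m$-planes $G\subset W^\omega$, the equations $\omega_{|G}=0$ and $zG\subset G$ define a closed subspace $\Lambda$, called $\Lambda_b(W^\omega)$ in \cite{HS3}. The further equation $z^2\nabla_zG\subset G$ defines a closed subspace $\MBL\subset\Lambda$. Both are projective.

\begin{theorem}\label{theoSpace}
The map $\cL\mapsto\cL/\cV'$ identifies families of self-dual lattices over $X$ with morphisms $X\to\Lambda$, and families of regular singular TERP-structures with spectrum in $[\alpha_1,\alpha_\mu]$ with morphisms $X\to\MBL$. It is compatible with pull-back.
\end{theorem}

\begin{proof}
A morphism $X\to\Lambda$ is a $z$-stable subbundle $\cG=\cG^\perp$ of $\cV/\cV'=\cO_X\otimes W^\omega$. The sheaves involved are coherent, so we can argue on stalks.

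Let $\cL$ be a family. If $e_1,\ldots,e_\mu$ is a $T$-basis of $\cL$, then the $z^{-k}e_i$ with $k>0$ span an $S$-linear complement of $\cL$ in $\cV[z^{-1}]$. So $\cL$ is a direct summand of $\cV$ over $S$, and $\cG:=\cL/\cV'$ is a direct summand of $\cV/\cV'$. It is $z$-stable, and $\cL=\cL^\perp$ gives $\cG=\cG^\perp$.

Conversely, let $\cG$ be given and let $\cL\subset\cV$ be its preimage. Since $\cL^\perp\subset\cV'^\perp=\cV$, the equality $\cG=\cG^\perp$ gives $\cL=\cL^\perp$. It remains to see that $\cL$ is free. On $\cV/\cL\cong S^m$, the variable $z$ acts by a matrix $B$ with $B^n=0$. As $z-B$ divides $z^n$, it is injective on $T^m$, and its cokernel is $S[z]^m/(z-B)S[z]^m$. We obtain an exact sequence
\[
0\longrightarrow T^m\xrightarrow{\ z-B\ }T^m\longrightarrow\cV/\cL\longrightarrow0 .
\]
Schanuel's lemma gives $\cL\oplus T^m\cong\cV\oplus T^m$, so $\cL$ is free over the local ring $T$.

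The two constructions are mutually inverse, commute with pull-back and preserve stability under $z^2\nabla_z$.
\end{proof}

Formula \eqref{eqDual} holds equally for $\C[z]$-submodules of $W$. From now on we view a point of $\Lambda$ as a $\C[z]$-submodule $L\subset V$ which is equal to $L^\perp=\{b\in W\mid Q(L,b)\subset\C[z]\}$.

\section{Real frames and the hermitian metric}\label{secFrames}

In this section the pure polarized part of $\Lambda$ is described as the image of a real affine algebraic set. Its openness and its metric are read off from this description.

For $L\in\Lambda$, the modules $L$ and $\tau L$ extend $H'$ over $0$ and $\infty$. The resulting bundle $\widehat L$ on $\PP^1$ is the twistor of $L$. Its space of global sections is $L^{sp}:=L\cap\tau L$. By lemma \ref{lemBasic}, $Q$ takes values in $\C[z]\cap\C[z^{-1}]=\C$ on $L^{sp}$, and $Q(a,\tau b)$ is a hermitian form there.

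\begin{definition}
$L$ is pure polarized if $\widehat L$ is trivial and this hermitian form is positive definite. The sets of pure polarized points of $\Lambda$ and $\MBL$ are denoted by $\Lp$ and $\MBLp$.
\end{definition}

The real vector space $E:=\{a\in V\mid\tau a=a\}$ has finite dimension, because
\begin{equation}\label{eqStrip}
E\subset V\cap\tau V\subset\bigoplus_{\Re\alpha_1\leq\Re\alpha\leq\Re\alpha_\mu}C^\alpha .
\end{equation}
For $L\in\Lambda$, the space $L\cap E$ is a real form of $L^{sp}$. On it, $Q$ is real and symmetric and agrees with the hermitian form. We call \emph{frames} the elements of the closed set
\[
F:=\{v=(v_1,\ldots,v_\mu)\in E^\mu\mid Q(v_i,v_j)=\delta_{ij}\}\subset E^\mu .
\]
A frame is linearly independent over $\C(z)$, hence a basis of $\C(z)\otimes W$, and pairing with $v_i$ computes the coordinates. Thus
\begin{equation}\label{eqExpand}
a=\sum_{i=1}^\mu Q(a,v_i)\,v_i\qquad\text{for all }a\in W,
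\end{equation}
and $v$ is a basis of $W$ over $\C[z,z^{-1}]$.

\begin{lemma}\label{lemFrames}
Put $\pi(v):=\bigoplus_i\C[z]v_i$ for $v\in F$.
\begin{enumerate}
\item $\pi$ is a continuous map from $F$ onto $\Lp$. Its fibre over $L$ is the set of orthonormal bases of $L\cap E$.
\item $\Lp$ is open in $\Lambda$, and $\pi$ has real analytic local sections.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $L=\pi(v)\subset V$. Formula \eqref{eqExpand} shows that $L=L^\perp$, so $L\in\Lambda$. The frame $v$ is also a $\C[z^{-1}]$-basis of $\tau L$. Hence it trivializes $\widehat L$ and is an orthonormal basis of $L^{sp}$, so $L\in\Lp$. Conversely, if $L\in\Lp$, an orthonormal basis of $L\cap E$ is a basis of the global sections of the trivial bundle $\widehat L$, so it is a frame generating $L$. Finally, $\pi(v)/V'$ has constant dimension $m$ and is spanned by the classes of the $z^kv_i$ with $0\leq k<n$. So it depends continuously on $v$.

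2. For any point $L/V'$ of the Grassmannian, $L\cap E$ is the kernel of the real linear map $E\to V/L$. This map is onto at $L_0=\pi(v)$. Indeed, expand $a\in V$ by \eqref{eqExpand}, and let $a_-$ be the sum of the terms with negative powers of $z$. Then $a-a_-$ and $\tau a_-$ lie in $L_0$, so $a_-+\tau a_-$ is an element of $E$ congruent to $a$.

Near $L_0$, the spaces $L\cap E$ therefore form a real analytic bundle of rank $\mu$ on the Grassmannian. The constant term of $Q$ is a real symmetric form on $E$, and it is positive definite on this bundle near $L_0$. The Gram-Schmidt process gives a real analytic orthonormal basis $v(L)$. If $L\in\Lambda$, then $Q$ is constant on $L\cap E$, so $v(L)$ is a frame. The inclusion $\pi(v(L))\subset L$ is an equality because both sides are self-dual.
\end{proof}

A tangent vector to the Grassmannian at $L/V'$ is a linear map $\xi:L\to V/L$ vanishing on $V'$. If it is tangent to $\Lambda$, it commutes with $z$. Note that $V\subset z^{-n}V'\subset z^{-n}L$.

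\begin{deflemma}\label{defMetric}
Let $\xi$ be a Zariski tangent vector of $\Lp$ at $L=\pi(v)$. Define complex $\mu\times\mu$-matrices $\xi_k$ and a number $|\xi|_h\geq 0$ by
\[
\xi(v)\equiv\sum_{k=1}^nz^{-k}\,v\,\xi_k\mod L,\qquad |\xi|_h^2:=\sum_{k=1}^n\|\xi_k\|^2 .
\]
Then $h$ is a real analytic hermitian metric on $\Lp$, and by restriction on $\MBLp$.
\end{deflemma}

\begin{proof}
A change of frame conjugates the $\xi_k$ by a real orthogonal matrix, so $h$ is well defined. It is definite because $\xi$ is $\C[z]$-linear and $v$ generates $L$. It is real analytic by lemma \ref{lemFrames} and the formula $(\xi_k)_{ij}=\omega(z^{k-1}\xi(v_j),v_i)$.
\end{proof}

This is the metric induced from $\mathrm{Hom}(L^{sp},\bigoplus_{k=1}^nz^{-k}L^{sp})$, as in \cite[section 8]{HS3}.

\section{Completeness}\label{secComplete}

We now introduce the exhaustion function and prove the estimate announced in the introduction.

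Choose hermitian scalar products on the $C^\alpha$ such that all maps $z:C^\alpha\to C^{\alpha+1}$ are isometries. Their orthogonal sum is a scalar product $\langle\cdot,\cdot\rangle$ on $W$, linear in the first argument, for which $z$ is unitary. We extend it to $W^\mu$ by summing over the components. For a constant matrix $A$ we then have $\langle uA,v\rangle=\langle u,vA^*\rangle$ and $\|vA\|\leq\|v\|\,\|A\|$. Put
\[
\nu(L):=\|v\|^2\qquad\text{for }L=\pi(v)\in\Lp .
\]
By lemma \ref{lemFrames}, this is a well defined, positive, real analytic function.

\begin{proposition}\label{propMain}
\begin{enumerate}
\item For any $c$, the set $\{L\in\Lp\mid\nu(L)\leq c\}$ is compact.
\item Along any $C^1$-curve $L_t$ in $\Lp$ with velocity $\xi$, we have $\big|\frac{d}{dt}\log\nu(L_t)\big|\leq4\sqrt n\,|\xi|_h$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. This set is the image under $\pi$ of the closed and bounded subset $\{v\in F\mid\|v\|^2\leq c\}$ of $E^\mu$.

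2. Lift the curve locally to a $C^1$-curve of frames $v(t)$. By \eqref{eqExpand}, there is a finite expansion
\[
\dot v=\sum_{k\in\Z}z^k\,v\,A_k
\]
with complex matrices $A_k$. We have $\xi(v)\equiv\dot v$ modulo $L_t$, so $A_{-k}=\xi_k$ for $1\leq k\leq n$ and $A_{-k}=0$ for $k>n$. From $\tau\dot v=\dot v$ we get $A_k=\overline{A_{-k}}$. The constant term of the derivative of $Q(v_i,v_j)=\delta_{ij}$ shows that the real matrix $A_0$ is antisymmetric, so $\Re\langle vA_0,v\rangle=0$. Therefore
\[
|\dot\nu|=2\,|\Re\langle\dot v,v\rangle|\leq2\nu\sum_{k\neq0}\|A_k\|=4\nu\sum_{k=1}^n\|\xi_k\|\leq4\sqrt n\,\nu\,|\xi|_h .\qedhere
\]
\end{proof}

Let $U_{\mathrm{Spp}}\subset\MBL$ be the set of lattices with given spectral pairs. These pairs are determined by the dimensions of the intersections of $L/V'$ with a fixed flag in $W^\omega$, namely the filtration by order refined by the weight filtration of $N$. So $U_{\mathrm{Spp}}$ is constructible, and its closure $\overline U_{\mathrm{Spp}}$ is a subvariety.

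\begin{theorem}\label{theoComplete}
Let $Z$ be a closed complex subspace of $\Lp$, for instance $\Lp$, $\MBLp$ or $\overline U_{\mathrm{Spp}}\cap\MBLp$. Let $d_h$ be the distance defined by the restriction of $h$ to $Z$. Then every closed ball of finite radius in $Z$ is compact. In particular, $d_h$ is strongly complete, and so is its restriction to any closed subset of $Z$.
\end{theorem}

\begin{proof}
Integrating part 2.\ of the proposition along curves in $Z$ gives
\begin{equation}\label{eqGrowth}
\nu(L')\leq\nu(L)\,e^{4\sqrt n\,d_h(L,L')}\qquad\text{for }L,L'\in Z .
\end{equation}
So a closed ball is a closed subset of one of the compact sets in part 1.
\end{proof}

\section{An example and applications}\label{secApp}

The main theorem is now proved. We illustrate it in rank two and then use $\nu$ to study group actions and period maps.

\subsection{A family with jumping spectrum}

The following family is taken from \cite[examples 2.2]{HS3}. Let $w=0$ and $\alpha_1=-1$. Let $H'$ have a flat basis $A_1$, $A_2=\overline{A_1}$ with $P(A_i,A_j)=\delta_{i+j,3}$, and declare the $z^kA_i$ orthonormal. For $|s|<1$, the sections $A_1$ and
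\[
u:=(1-|s|^2)^{-1/2}(A_2+sz^{-1}A_1)
\]
generate a lattice $L_s\in\MBLp$ with frame $\frac1{\sqrt2}(u+\tau u,\,iu-i\tau u)$. The tangent vector $\partial_s$ maps $u$ to $(1-|s|^2)^{-1}z^{-1}\tau u$ and $\tau u$ to $0$. Hence, on this disc,
\[
|\partial_s|_h=\frac1{1-|s|^2},\qquad\nu(L_s)=2\,\frac{1+|s|^2}{1-|s|^2}=2\cosh\big(2\,d_h(L_0,L_s)\big).
\]
So the exponential growth allowed by \eqref{eqGrowth} does occur. At $s=0$ the spectrum jumps from $(-1,1)$ to $(0,0)$, while $\nu$ stays smooth.

\subsection{The action of $G_\Z$}

Let $G_\R\subset\mathrm{Aut}(H^\infty)$ be the automorphism group of $(H',H'_\R,\nabla,P)$. It acts on $W$, commutes with $z$, $\nabla_z$ and $\tau$, and preserves $Q$ and each $C^\alpha$. So it acts on $F$, and by isometries on $\Lp$ and $\MBLp$. Given a full lattice $H^\infty_\Z$ in the real part of $H^\infty$, let $G_\Z\subset G_\R$ be its stabilizer. We write elements of $G_\R$ as matrices in a fixed basis of $H^\infty$.

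\begin{proposition}\label{propGroup}
For any compact $K\subset\Lp$ there is a constant $c$ with $\|g\|^2\leq c\,\nu(gL)$ for all $g\in G_\R$ and $L\in K$. Hence $G_\Z$ acts properly discontinuously on $\Lp$ and on $\MBLp$.
\end{proposition}

\begin{proof}
The $G_\R$-module $H^\infty$ is isomorphic to $\bigoplus_{0\leq\alpha<1}C^\alpha$. Let $a$ run through a basis of the latter space. If $v$ is a frame of $L\in K$, then \eqref{eqExpand} gives $ga=\sum_iQ(a,v_i)\,gv_i$. These frames are bounded in $E^\mu$, so the $Q(a,v_i)$ have bounded degrees and coefficients. As $\|gv\|^2=\nu(gL)$, the estimate follows. The $g\in G_\Z$ with $gK\cap K\neq\emptyset$ are therefore bounded, hence finite in number.
\end{proof}

This recovers \cite[theorem 8.8]{HS3}: the quotient $\MBLp/G_\Z$ is a complex space by \cite{Ca}.

\subsection{Extension of period maps}

A holomorphic map from a manifold to $\MBLp$ is \emph{horizontal} if $\xi_k=0$ for all $k\geq2$ and all $\xi$ in the image of its differential. By theorem \ref{theoSpace}, a variation of pure polarized regular singular TERP-structures on $Y$ with spectrum in $[\alpha_1,\alpha_\mu]$ amounts to a horizontal map on the universal cover of $Y$, equivariant for a representation $\pi_1(Y)\to G_\R$. The pull-back of $\nu$ by such a map is again denoted by $\nu$.

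Exhaustions of period domains which are plurisubharmonic in horizontal directions go back to \cite{GS}. The inequality in the next lemma is the counterpart of an estimate of Liu and Shen \cite{LS} for the trace of the Hodge metric of a variation of Hodge structures.

\begin{lemma}\label{lemLevi}
Consider a horizontal map $\phi$ from a disc with coordinate $t$, and a local real analytic frame $v$ along $\phi$. Put $\partial:=\partial_t$, $\theta:=(d\phi(\partial))_1$ and $\kappa:=\cos\frac\pi{n+2}<1$. Then
\[
\partial\bar\partial\nu=2\|v\theta\|^2+2\|v\bar\theta\|^2\qquad\text{and}\qquad|\partial\nu|^2\leq\kappa\,\nu\,\partial\bar\partial\nu .
\]
Consequently, if $\delta>0$ and $(1+\delta)\kappa\leq1$, then $-\nu^{-\delta}$ is plurisubharmonic along every horizontal map.
\end{lemma}

\begin{proof}
Write $L=\phi(t)$. The entries of $\bar\partial v$ lie in $L$, those of $\partial v$ lie in $z^{-1}L$, and $\tau\partial v=\bar\partial v$. Hence
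\[
\partial v=u+vA,\qquad\bar\partial v=zv\bar\theta+v\bar A,\qquad\text{where }u:=z^{-1}v\theta,
\]
for some matrix $A$. Differentiating $Q(v_i,v_j)=\delta_{ij}$ gives $\theta^*=\bar\theta$ and $A^*=-\bar A$. It follows that $\partial\nu=2\langle u,v\rangle$. The coefficient of $z^{-1}$ in $\bar\partial\partial v=\partial\bar\partial v$ gives $\bar\partial\theta+\bar A\theta=\theta\bar A$, so that $\bar\partial u=v\bar\theta\theta+u\bar A$. Thus
\[
\bar\partial\langle u,v\rangle=\langle v\bar\theta\theta+u\bar A,v\rangle+\langle u,u+vA\rangle=\|v\bar\theta\|^2+\|v\theta\|^2 .
\]

Decompose $v=\sum v^\alpha$ with $v^\alpha\in(C^\alpha)^\mu$. Then $\langle u,v\rangle$ is the sum of the numbers $\langle z^{-1}v^{\alpha+1}\theta,v^\alpha\rangle$. Each is bounded both by $\|v^{\alpha+1}\theta\|\|v^\alpha\|$ and by $\|v^{\alpha+1}\|\|v^\alpha\bar\theta\|$, hence by the geometric mean of the two. The Cauchy-Schwarz inequality yields
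\[
|\partial\nu|^2\leq\Big(\sum_\alpha\|v^\alpha\|\|v^{\alpha+1}\|\Big)\Big(4\sum_\alpha\|v^{\alpha+1}\theta\|\|v^\alpha\bar\theta\|\Big).
\]
The second factor is at most $\partial\bar\partial\nu$. By \eqref{eqStrip}, at most $n+1$ consecutive orders occur in each class modulo $\Z$. The largest eigenvalue of the quadratic form $\sum_{k=0}^{n-1}x_kx_{k+1}$ is $\kappa$, so the first factor is at most $\kappa\nu$. Finally,
\[
\partial\bar\partial(-\nu^{-\delta})=\delta\nu^{-\delta-2}\big(\nu\,\partial\bar\partial\nu-(1+\delta)|\partial\nu|^2\big)\geq0 .\qedhere
\]
\end{proof}

Let $D$ be a nowhere dense closed analytic subset of a complex manifold $X$. We use three classical facts.
\begin{itemize}
\item[(a)] A plurisubharmonic function on $X\setminus D$ which is bounded above extends, by upper limits, to a plurisubharmonic function on $X$ \cite[I.5.24]{De}.
\item[(b)] If $\psi$ is plurisubharmonic and $\psi(x)>-\infty$, then $e^{-\psi}$ is integrable near $x$ \cite[theorem 4.4.5]{Ho}.
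\item[(c)] A holomorphic function on $X\setminus D$ which is locally square integrable on $X$ extends holomorphically to $X$ \cite[VIII.7.3]{De}.
\end{itemize}

\begin{theorem}\label{theoExt}
Every horizontal map $\phi:X\setminus D\to\MBLp$ extends to a horizontal map $X\to\MBLp$.
\end{theorem}

\begin{proof}
We may assume that $X$ is a ball around a point $x\in D$. By (a), the negative function $-\nu^{-\delta}$ extends to $X$, and by the maximum principle the extension is negative at $x$. It is upper semicontinuous, so $\nu$ is bounded after shrinking $X$. By proposition \ref{propMain}, $\phi$ then takes values in a compact set $K\subset\MBLp$.

Write $\phi=(f_0:\ldots:f_q)$ in Pl\"ucker coordinates, locally on $X\setminus D$. By compactness, the Fubini-Study metric is bounded over $K$ by a multiple of $h$, and $\|\theta\|$ by a multiple of $\|v\theta\|$. Lemma \ref{lemLevi} shows that for large $c$ the globally defined functions
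\[
\psi_j:=c\,\nu+\log\frac{|f_j|^2}{|f_0|^2+\ldots+|f_q|^2}
\]
are plurisubharmonic on $X\setminus D$, or identically $-\infty$. They are bounded above, so they extend to $X$. As $\max_j\psi_j\geq-\log(q+1)$, one of them, say $\psi_0$, is finite at $x$. By (b), the functions $|f_j/f_0|^2=e^{\psi_j-\psi_0}$ are integrable near $x$. By (c), applied first to $\{f_0=0\}\subset X\setminus D$ and then to $D$, the $f_j/f_0$ are holomorphic near $x$. So $\phi$ extends. By continuity, the extension has values in $K$ and is horizontal.
\end{proof}

If $D$ has codimension at least two, its complement in a small ball is simply connected. So every variation on $X\setminus D$ of the kind considered above extends to $X$. This contains \cite[theorem 9.5]{HS3}, which assumes that the variation is mixed with constant spectral pairs and uses the curvature computation of \cite{HS2}. Theorem \ref{theoExt} and the following corollary also give \cite[corollary 9.6 and theorem 9.7]{HS3}, which are deduced there from Mochizuki's work on tame harmonic bundles \cite{Mo}.

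\begin{corollary}
Consider such a variation on $Y=(\Delta^*)^l\times\Delta^r$, where $\Delta$ is the unit disc. The eigenvalues of its monodromies $M_1,\ldots,M_l\in G_\R$ have absolute value one. If all $M_j$ are semi-simple and lie in $G_\Z$, then the period map $Y\to\MBLp/G_\Z$ extends holomorphically to $\Delta^{l+r}$.
\end{corollary}

\begin{proof}
Fixing all coordinates but the $j$-th gives a horizontal map $\phi$ on the upper half plane with $\phi(t+1)=M_j\phi(t)$. The function $\nu^{-\delta}$ is positive and superharmonic. By the minimum principle, it dominates a positive multiple of the Green function $\log\big|\frac{t+i}{t-i}\big|$ on $|t-i|\geq\frac12$. Taking $t=i+k$ shows that $\nu(M_j^k\phi(i))$ grows at most polynomially for $k\to\pm\infty$. By proposition \ref{propGroup}, so does $\|M_j^k\|$, which proves the first claim.

Under the additional hypotheses, the eigenvalues are roots of unity by Kronecker's theorem, so $M_j^e=\mathrm{id}$ for some $e\geq1$ and all $j$. After extracting $e$-th roots of the first $l$ coordinates, the period map lifts to $\MBLp$ and extends by theorem \ref{theoExt}. The extension is equivariant by continuity, so it descends to $\Delta^{l+r}\to\MBLp/G_\Z$.
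\end{proof}

\end{document}
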